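# Integer-valued entire functions on Pell and Beatty sequences

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* Primary 30D15; Secondary 11B37, 39A13.

**1. Introduction.** How slowly can a transcendental entire function grow if it takes integer values on a prescribed set? The question is more than a century old, but the exact answer is known for few sets. Put $\mathbb N=\{0,1,2,\dots\}$ and $|f|_r=\max_{|z|\le r}|f(z)|$, and call $\limsup r^{-1}\log|f|_r$ the type of $f$. In 1915 Pólya [Po] proved that *an entire function of type less than $\log2$ which maps $\mathbb N$ into $\mathbb Z$ is a polynomial*. The function $2^z$ shows that this is sharp. Pisot [Pi] (see also [Ro]) found that only exponential polynomials occur below the type $\gamma=0.843\ldots$. This constant is defined by the property that the logarithmic capacity $c(\tau)$ of $\{e^w:|w|\le\tau\}$ is less than $1$ for $\tau<\gamma$ and greater than $1$ for $\tau>\gamma$. In 1933 Gelfond [G] proved that *an entire function with integer values at all powers of an integer $q\ge2$ is a polynomial if*
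$$
\limsup_{r\to\infty}\frac{\log|f|_r}{(\log r)^2}<\frac1{4\log q},
$$
and this constant is sharp as well.

The theorems of Pólya and Gelfond depend on a special property of the nodes $x_0,x_1,\dots$: the Newton polynomials $\prod_{j<n}(z-x_j)/(x_n-x_j)$ are integer-valued at all of them. Bézivin [B1], [B2] extended the problem to linear recurrent and other sparse sequences (see also [We]). There the property may fail, and the resulting denominators weaken the constant. For instance, on the sequence $0,1,3,8,21,\dots$ of Fibonacci numbers with even index, the Newton polynomial $z(z-1)/6$ takes the value $28/3$. For subsets of $\mathbb N$ of positive lower density, Fletcher and Langley [FL] showed that a function of sufficiently small type is a polynomial. To our knowledge, the exact constant was known neither for the sequence above nor for any set of density less than $4/5$ which is equidistributed in residue classes.

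**2. Main results.** By a *Pell sequence* we mean a non-constant sequence of integers $u_0,u_1,\dots$ satisfying
$$
u_{n+1}=au_n-u_{n-1}+e,\qquad a,e\in\mathbb Z,\quad |a|\ge3. \tag{1}
$$
Examples are either coordinate of the successive solutions of a Pell equation, and the Fibonacci numbers with indices of a given parity. Let $\alpha$ be the root of $z^2-az+1$ with $|\alpha|>1$.

**Theorem 1.** *Let $(u_n)$ be a Pell sequence and let $f$ be an entire function with $f(u_n)\in\mathbb Z$ for all $n$. If*
$$
\limsup_{r\to\infty}\frac{\log|f|_r}{(\log r)^2}<\frac1{4\log|\alpha|}, \tag{2}
$$
*then $f$ is a polynomial. There is a transcendental $f$ with $f(u_n)\in\mathbb Z$ for which the two sides of (2) are equal.*

By a *Bohr set* we mean a set which, up to finitely many elements, has the form $\{n\in\mathbb N:n\xi\in U\}$. Here $\xi\in(\mathbb R/\mathbb Z)^d$, the numbers $1,\xi_1,\dots,\xi_d$ are linearly independent over $\mathbb Q$, and $U$ is Jordan measurable with positive measure. By Weyl's theorem this measure is the density of the set. A Beatty sequence $\lfloor n\theta+\beta\rfloor$, with $\theta>1$ irrational and $\beta\ge0$, is a Bohr set of density $1/\theta$.

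**Theorem 2.** *For a Bohr set $X$ of density $\delta$, the infimum of the types of transcendental entire functions mapping $X$ into $\mathbb Z$ equals $\min\{\log2,\gamma\delta\}$.*

Thus the constant for $\lfloor n\sqrt2\rfloor$ is $\gamma/\sqrt2$, whereas for an arithmetic progression of density $\delta$ it is $\delta\log2$.

Call a set $X\subset\mathbb N$ of density $\delta$ *almost periodic* if for all $h\ge1$ and $\delta_0<\delta$ there is an integer $b\ge1$ such that
$$
X(h,b)=\{n:\ n,n+b,\dots,n+hb\in X\}
$$
has a density greater than $\delta_0$.

**Theorem 3.** *Let $X\subset\mathbb N$ be any set of density $\delta>0$.*

*(a) The entire functions of type less than $\gamma\delta$ mapping $X$ into $\mathbb Z$ form a countable set. For each $\tau>\gamma\delta$, those of type at most $\tau$ have continuum many different restrictions to $X$.*

*(b) If $X$ is almost periodic, then each entire $f$ of type less than $\gamma\delta$ with $f(X)\subset\mathbb Z$ satisfies an equation*
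$$
\sum_{i=0}^hP_i(z)f(z+ib)=0, \tag{3}
$$
*where the $P_i\in\mathbb Z[z]$ are not all zero and $X(h,b)$ has positive density.*

The squarefree numbers are almost periodic (take $b=(P!)^2$ with $P$ large and use [M]), so part (b) applies to them below the type $6\gamma/\pi^2$. We do not prove that $f$ is a polynomial in this case. Nor do we obtain the exact constant for binary recurrences not of the form (1), in particular for the whole Fibonacci sequence.

In both settings we avoid the denominators of Newton's series by first deriving a functional equation. This strategy goes back to Perelli and Zannier [PZ], and the use of auxiliary functions in Pólya's problem to Waldschmidt [Wa]. In Section 3 we estimate an interpolation determinant in the sense of Laurent [L], with rows selected by a vanishing filtration as in [Bo]. In Section 4 we combine a symmetry of the resulting equation with a growth lemma of the kind found in [Ra], [BIY]. Section 5 transfers the capacity estimates of [Pi], [Ro] to arbitrary sets with a density. Theorems 1–3 are proved in Section 6.

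**3. Analytic construction.** In this section and the next, $f\ne0$ satisfies the hypotheses of Theorem 1, and $\operatorname{Log}$ denotes the logarithm to base $|\alpha|$. Write the left-hand side of (2) as $\lambda/\log|\alpha|$, so that $0\le\lambda<1/4$.

The field $K=\mathbb Q(\alpha)$ is real quadratic. We denote its nontrivial automorphism by a bar, so $\bar\alpha=1/\alpha$. We have $u_n=A\alpha^n+\bar A\alpha^{-n}+C$ with $A\in K^*$ and $C\in\mathbb Q$. Put
$$
x(z)=Az+\bar A/z+C,\qquad \omega=\bar A/A,\qquad g(z)=f(x(z)).
$$
The function $g$ is holomorphic on $\mathbb C^*$, and
$$
x(\alpha^n)=u_n,\qquad x(\omega/z)=x(z),\qquad g(\omega/z)=g(z). \tag{4}
$$
By the three circles theorem, the function
$$
\mu(t)=\operatorname{Log}\max_{|z|=|\alpha|^t}|g(z)|
$$
is convex. For large $t$, the map $x$ sends the circle $|z|=|\alpha|^t$ to a curve winding around $0$ at a distance comparable to $|\alpha|^t$. Hence $\limsup\mu(t)/t^2=\lambda$ as $t\to+\infty$, and by (4) also as $t\to-\infty$.

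We consider finite sums
$$
G(z)=\sum_{b\ge0}P_b(z)g(\alpha^bz),\qquad P_b\in\mathbb C[z,1/z]. \tag{5}
$$

**Lemma 1.** *A function (5) which vanishes at $\alpha^n$ for all large $n$ vanishes identically.*

*Proof.* Otherwise Jensen's formula for an annulus shows that the mean of $\operatorname{Log}|G|$ on $|z|=|\alpha|^t$ is at least $t^2/2-O(t)$. But this mean is at most $(\lambda+o(1))t^2$. ∎

**Lemma 2.** *If $g(z),g(\alpha z),\dots,g(\alpha^{\rho-1}z)$ are linearly independent over $\mathbb C(z)$, then $4\lambda\ge(1-1/\rho)^2$.*

*Proof.* Suppose the contrary. Then $\rho\ge2$, and we can fix $\lambda'>\lambda$ with $4\lambda'<(1-1/\rho)^2$. Put $\varkappa=2/(1-1/\rho)>2$, so that
$$
1-\varkappa+\lambda'\varkappa^2+\varkappa/\rho=-\varepsilon\qquad\text{with }\varepsilon>0. \tag{6}
$$

Fix $n_0\ge\rho$ with $|\omega\alpha^{-n_0}|<1$, and define distinct nodes
$$
z_{2j}=\alpha^{n_0+j},\qquad z_{2j+1}=\omega\alpha^{-n_0-j},\qquad j=0,1,\dots.
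$$
For $m\ge0$ put $n=m/2$ and
$$
\Pi_m(z)=\prod_{\substack{i<m\\ i\text{ even}}}\Bigl(1-\frac z{z_i}\Bigr)\prod_{\substack{i<m\\ i\text{ odd}}}\Bigl(1-\frac{z_i}z\Bigr).
$$
Let $\Omega_m$ be the annulus $\bigl|\operatorname{Log}|z|\bigr|\le\varkappa n+t_0$, where $t_0=n_0+\bigl|\operatorname{Log}|\omega|\bigr|+1$. Define the linear functional
$$
\Lambda_m(G)=\frac{\Pi_m(z_m)}{2\pi i}\int_{\partial\Omega_m}\frac{G(z)\,dz}{\Pi_m(z)(z-z_m)}.
$$
By Cauchy's formula, $\Lambda_m(G)=G(z_m)$ whenever $G$ vanishes at $z_0,\dots,z_{m-1}$.

Estimating factor by factor, we find $\operatorname{Log}|\Pi_m(z_m)|\le n^2/2+O(n+1)$. On $\partial\Omega_m$ the modulus $|z|$ differs from each of $|z_0|,\dots,|z_m|$ by a factor of at least $|\alpha|$. Hence $|z|/|z-z_m|$ is bounded there, and
$$
\operatorname{Log}|\Pi_m(z)|\ge\varkappa n^2-n^2/2-O(n+1).
$$
Consequently, for $k\in\mathbb Z$ and $0\le b<\rho$,
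$$
\operatorname{Log}\bigl|\Lambda_m\bigl(z^kg(\alpha^bz)\bigr)\bigr|\le(1-\varkappa+\lambda'\varkappa^2)n^2+\varkappa n|k|+O(n+|k|+1), \tag{7}
$$
with an implied constant independent of $m$ and $k$.

For a large integer $I$, let $E$ be the complex space of dimension $N=\rho(2I+1)$ with basis
$$
z^kg(\alpha^bz),\qquad |k|\le I,\quad 0\le b<\rho. \tag{8}
$$
A second basis consists of the products of $g(\alpha^bz)$, $0\le b<\rho$, with
$$
1,\qquad x(z)^k,\qquad x(z)^{k-1}x(\alpha z)\qquad(1\le k\le I).
$$
Indeed, for each $b$ the transition matrix is block triangular, and the block corresponding to $z^k,z^{-k}$ has determinant $(A\bar A)^k(\alpha^{-1}-\alpha)$. So the full transition determinant is nonzero and has modulus $e^{O(I^2)}$. Denote the second basis by $G_1,\dots,G_N$. By (4) and the inequality $n_0\ge\rho$, all the values $G_j(z_m)$ are integers.

Let $E_m$ consist of the functions in $E$ vanishing at $z_0,\dots,z_{m-1}$. The dimension of $E_m$ drops by at most one at each step, and $\bigcap E_m=0$ by Lemma 1. Thus there are exactly $N$ indices $m_1<\dots<m_N$ with $E_{m_j}\ne E_{m_j+1}$. Choose $H_j\in E_{m_j}\setminus E_{m_j+1}$. The matrices $\bigl(H_j(z_{m_i})\bigr)$ and $\bigl(\Lambda_{m_i}(H_j)\bigr)$ are triangular, with the same nonzero diagonal entries. Changing the basis, we conclude that
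$$
\Delta=\det\bigl(G_j(z_{m_i})\bigr)=\det\bigl(\Lambda_{m_i}(G_j)\bigr)
$$
is a nonzero integer.

Now pass to the basis (8) in the last determinant. Put $n_i=m_i/2\ge(i-1)/2$, and list the values of $|k|$ in (8), with multiplicities, as $k_1\le\dots\le k_N$. Then $k_i\le(i-1)/(2\rho)+1\le n_i/\rho+1$. For every permutation $\pi$, the rearrangement inequality gives
$$
\sum_in_ik_{\pi(i)}\le\sum_in_ik_i\le\sum_i(n_i^2/\rho+n_i).
$$
Expanding the determinant and using (6) and (7), we obtain
$$
\operatorname{Log}|\Delta|\le\sum_{i=1}^N\bigl(-\varepsilon n_i^2+O(n_i+1)\bigr)+O(I^2)\le-\frac\varepsilon8\sum_{i=1}^N(i-1)^2+O(I^2).
$$
The right-hand side is negative for large $I$, a contradiction. ∎

**4. Asymptotics of solutions of the functional equation.** Since $\lambda<1/4$, Lemma 2 shows that there is a least $\rho\ge1$ for which a nontrivial relation
$$
\sum_{b=0}^\rho P_b(z)g(\alpha^bz)=0,\qquad P_b\in\mathbb C[z,1/z], \tag{9}
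$$
holds. For this $\rho$ we have
$$
4\lambda\ge(1-1/\rho)^2, \tag{10}
$$
and the relation is unique up to a factor from $\mathbb C(z)$. Let $d_b$ be the highest exponent of $z$ in $P_b$, with $d_b=-\infty$ if $P_b=0$.

**Lemma 3.** *We have $d_b=d_{\rho-b}$ for $0\le b\le\rho$.*

*Proof.* By Lemma 1, relation (9) is equivalent to the system
$$
\sum_bP_b(\alpha^n)f(u_{n+b})=0,\qquad n\ge0,
$$
of linear equations over $K$ in the coefficients of the $P_b$. The assertion does not depend on the choice of the relation, so we may assume that $P_b\in K[z,1/z]$.

Conjugate the system. The numbers $f(u_{n+b})$ are rational, so Lemma 1 yields $\sum_b\bar P_b(1/z)g(\alpha^bz)=0$. Replacing $z$ by $\omega/(\alpha^\rho z)$ and using (4), we get
$$
\sum_b\bar P_b(\alpha^\rho z/\omega)\,g(\alpha^{\rho-b}z)=0.
$$
By uniqueness, $\bar P_{\rho-b}(\alpha^\rho z/\omega)=R(z)P_b(z)$ for all $b$, with one nonzero rational function $R$. Hence $d_{\rho-b}=d_b+\deg R$. Taking the maximum over $b$ shows that $\deg R=0$. ∎

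**Lemma 4.** *We have $\mu(t)=\lambda t^2+O(t)$ as $t\to+\infty$, and the maximum of $d_b+2\lambda b$ over $0\le b\le\rho$ is attained at two or more indices.*

*Proof.* For large $t$, the maximum modulus of the $b$th term of (9) on $|z|=|\alpha|^t$ is $|\alpha|^{d_bt+\mu(t+b)+O(1)}$. The terms add up to zero. So there are indices $b<b'$, depending on $t$, at both of which $d_bt+\mu(t+b)$ is within $O(1)$ of its maximum. In particular,
$$
\frac{\mu(t+b')-\mu(t+b)}{b'-b}=\sigma(t)\,t+O(1),\qquad\sigma(t)=\frac{d_b-d_{b'}}{b'-b}. \tag{11}
$$

The left-hand side is the slope of a chord of the convex function $\mu$ over a subinterval of $[t,t+\rho]$. Therefore $\sigma(t+\rho)\,t\ge\sigma(t)\,t-O(1)$. As $\sigma(t)$ takes only finitely many values, $\sigma(t+\rho)\ge\sigma(t)$ for large $t$. Thus $\sigma(\rho j)$ equals a constant $\sigma$ for all large integers $j$.

By convexity and (11), we now have $\mu(t+1)-\mu(t)=\sigma t+O(1)$ for all large real $t$. Hence $\mu(t)=\sigma t^2/2+O(t)$, and so $\sigma=2\lambda$. Moreover,
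$$
d_bt+\mu(t+b)=\mu(t)+(d_b+2\lambda b)t+O(1).
$$
For large $t$, both indices chosen above must therefore maximize $d_b+2\lambda b$. ∎

**5. Estimates on sets of positive density.** Let $X=\{x_0<x_1<\cdots\}\subset\mathbb N$ have density $\delta>0$. For an entire function $g$ put $\|g\|_\tau=\sup_z|g(z)|e^{-\tau|z|}$. Given $n\ge1$, we compare the nodes $x_j$ with the equally spaced nodes $y_j=j\ell$, where $\ell=x_n/n$. Note that $\ell\ge1$, $\ell\to1/\delta$ and $y_n=x_n$. Put
$$
R_n(z)=\prod_{j<n}\frac{z-x_j}{z-y_j}.
$$
The equality $g=R_n\tilde g$ matches the entire functions $g$ vanishing at $x_0,\dots,x_{n-1}$ with the entire functions $\tilde g$ vanishing at $y_0,\dots,y_{n-1}$.

**Lemma 5.** *We have $R_n(x_n)=e^{o(n)}$. For fixed $\tau>0$ we also have $\|g\|_\tau=e^{o(n)}\|\tilde g\|_\tau$, uniformly over such pairs $g,\tilde g$.*

*Proof.* Choose positive $\eta=\eta_n\to0$ with $|x_j-y_j|\le\eta^2n$ for $j\le n$. Both $x_n-x_j$ and $x_n-y_j$ are at least $n-j$. So $R_n(x_n)$ and its inverse are at most $\prod_{i=1}^n(1+\eta^2n/i)=e^{o(n)}$.

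Let $\Omega$ be the open $\eta n$-neighbourhood of the segment $[0,x_n]$. Outside $\Omega$ we have $|R_n(z)|^{\pm1}\le(1+\eta)^n$. On $\partial\Omega$ we have $|z|\le\operatorname{Re}z+2\eta n$. Applying the maximum principle to $g(z)e^{-\tau z}$ in $\Omega$, we obtain
$$
\|g\|_\tau\le(1+\eta)^ne^{2\tau\eta n}\|\tilde g\|_\tau.
$$
The same argument works with $g$ and $\tilde g$ interchanged. ∎

**Lemma 6.** *Let $0<\tau<\gamma\delta_0$. There is $\vartheta\in(0,1)$, depending only on $\tau$ and $\delta_0$, with the following property. Suppose that $X$ has density $\delta\ge\delta_0$ and that $n$ is sufficiently large in terms of $X,\tau,\delta_0$. If an entire function $g$ satisfies*
$$
g(X)\subset\mathbb Z,\qquad g(x_0)=\dots=g(x_{n-1})=0,\qquad\|g\|_\tau<\vartheta^{-n},
$$
*then $g=0$.*

*Proof.* Fix $\tau/\delta_0<\tau_1<\tau_2<\gamma$ and $c(\tau_2)<\vartheta<1$. The function $G(z)=\tilde g(\ell z)$ vanishes at $0,\dots,n-1$, and for large $n$ it satisfies $|G(z)|\le\|\tilde g\|_\tau e^{\tau_1|z|}$. Its Borel transform $\varphi$ is thus bounded by $\|\tilde g\|_\tau/(\tau_2-\tau_1)$ on $|w|=\tau_2$, and
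$$
G(z)=\frac1{2\pi i}\int_{|w|=\tau_2}e^{zw}\varphi(w)\,dw.
$$
For any monic polynomial $T$ of degree $n$ it follows that
$$
\tilde g(x_n)=G(n)=\frac1{2\pi i}\int_{|w|=\tau_2}T(e^w)\varphi(w)\,dw.
$$
Take for $T$ the Chebyshev polynomial of $\{e^w:|w|\le\tau_2\}$, whose norm on this set is $c(\tau_2)^ne^{o(n)}$. By Lemma 5, $|g(x_n)|\le\vartheta^n\|g\|_\tau<1$ for large $n$. Hence $g(x_n)=0$, and by induction $g$ vanishes on $X$. Since $\tau<\delta$, Jensen's formula forces $g=0$. ∎

**Lemma 7.** *Let $\tau>\gamma\delta$. There is $\vartheta\in(0,1)$ such that for every large $n$ some entire function $g_n$, real on $\mathbb R$, satisfies*
$$
g_n(x_0)=\dots=g_n(x_{n-1})=0,\qquad g_n(x_n)=1,\qquad\|g_n\|_\tau\le\vartheta^n.
$$

*Proof.* Fix $\gamma<\tau_1<\tau/\delta$. On the disc $|w|\le\tau_1$, the uniform distance from $e^{nw}$ to the span of $1,e^w,\dots,e^{(n-1)w}$ is at least $c(\tau_1)^n$. By the Hahn–Banach theorem there is a measure $\nu$ of total variation $1$ on the disc such that $G(z)=\int e^{zw}\,d\nu(w)$ vanishes at $0,\dots,n-1$ and $G(n)\ge c(\tau_1)^n$.

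Averaging $\nu$ with the complex conjugate of its reflection in the real axis, we may assume that $G$ is real on $\mathbb R$. The function $\tilde g(z)=G(z/\ell)$ has $\|\tilde g\|_\tau\le1$ for large $n$. By Lemma 5, a suitable multiple of $R_n\tilde g$ has the required properties for any fixed $\vartheta\in(1/c(\tau_1),1)$. ∎

**6. Proofs of main results.**

*Proof of Theorem 1.* Let $f\ne0$ satisfy (2). If $\lambda=0$, Lemma 4 gives $\log|f|_r=O(\log r)$, so $f$ is a polynomial.

Suppose that $\lambda>0$, and let $b<b'$ be two maximizing indices from Lemma 4. Then $b\ge\rho/2$, since otherwise, by Lemma 3, the index $\rho-b$ would give a larger value. Hence $k=b'-b\le\rho/2$. The number $4\lambda k=2(d_b-d_{b'})$ is an integer less than $k$. Therefore
$$
4\lambda\le1-\frac1k\le1-\frac2\rho<\Bigl(1-\frac1\rho\Bigr)^2,
$$
which contradicts (10).

To prove sharpness, list the distinct terms of the sequence as $v_0,v_1,\dots$, in order of first appearance. Then $|v_j|\ll|\alpha|^j$, and $|v_n-v_j|\gg|\alpha|^n$ for $j<n$. The polynomials $p_n(z)=\prod_{j<n}(z-v_j)/(v_n-v_j)$ thus satisfy, for $r=|\alpha|^t\ge1$,
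$$
\operatorname{Log}|p_n|_r\le\sum_{j<n}\max\{t,j\}-n^2+O(n).
$$
This is at most $t^2/4+O(t)$ for $n\le t$, and at most $(t^2-n^2)/2+O(n)$ for $n>t$.

Choose $a_n\in(0,1]$ successively so that $\sum_{j\le n}a_jp_j(v_n)\in\mathbb Z$. Then $f=\sum a_np_n$ is entire, takes integer values at all $v_n$, and satisfies $\operatorname{Log}|f|_r\le t^2/4+O(t)$. Its divided difference at $v_0,\dots,v_n$ is nonzero for every $n$, so $f$ is transcendental. By the first part, the two sides of (2) are equal for this $f$. ∎

*Proof of Theorem 3.* (a) Fix $\tau<\gamma\delta$ and $M>0$. By Lemma 6, a function with $f(X)\subset\mathbb Z$ and $\|f\|_\tau\le M$ is determined by its values at a fixed finite number of the $x_j$. So there are only finitely many such functions, and countability follows.

For $\tau>\gamma\delta$, take $f=\sum_{n\ge n_0}a_ng_n$ with $g_n$ from Lemma 7 and $a_n\in[0,2)$. Then $\|f\|_\tau<\infty$. At each step exactly two choices of $a_n$ make $f(x_n)$ an integer. This gives continuum many restrictions to $X$.

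(b) Choose $\tau_0<\tau<\gamma\delta_0<\gamma\delta$ with $\tau_0$ greater than the type of $f$, and take $\vartheta$ from Lemma 6. Put $t=1-e^{\tau_0-\tau}$. The binomial series gives
$$
\left|\binom zk\right|\le\binom{|z|+k-1}k\le t^{-k}e^{(\tau-\tau_0)|z|}.
$$
Put $c_1=1-\log t$, choose a positive integer $c_2$ with $\vartheta^{-c_2}>e^{c_1+2}$, and put $c_3=c_1+\tau c_2/\delta_0$. Fix an integer $h>c_2(c_3+2)$, and then $b$ such that $X'=X(h,b)$ has density greater than $\delta_0$.

Let $I$ be a large integer. The $(h+1)I$ functions
$$
\binom zkf(z+ib),\qquad0\le k<I,\quad0\le i\le h,
$$
are integer-valued on $X'$, and their norms $\|\cdot\|_\tau$ are at most $e^{c_1I}$. Their values at the first $c_2I$ points of $X'$ are at most $e^{c_3I}$ in modulus. By Siegel's lemma, some combination $g$ of these functions vanishes at those points and has integer coefficients, not all zero, bounded by
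$$
\bigl((h+1)Ie^{c_3I}\bigr)^{c_2/(h+1-c_2)}\le e^I.
$$
Then $\|g\|_\tau\le e^{(c_1+2)I}<\vartheta^{-c_2I}$. Lemma 6, applied to $X'$, gives $g=0$. Clearing denominators, we obtain (3). ∎

*Proof of Theorem 2.* Only countably many polynomials map $X$ into $\mathbb Z$. Hence Theorem 3(a) and the function $2^z$ show that the infimum is at most $\min\{\log2,\gamma\delta\}$.

Now let $f$ have smaller type and map $X$ into $\mathbb Z$. After multiplying $f$ by a nonzero polynomial from $\mathbb Z[z]$, we may assume that $X$ is exactly $\{n\in\mathbb N:n\xi\in U\}$. Then $X(h,b)$ is defined in the same way by the Jordan measurable set
$$
U'=\bigcap_{i=0}^h(U-ib\xi).
$$
For fixed $h$, the measure of $U'$ tends to $\delta$ as $b\xi\to0$. So $X$ is almost periodic, and Theorem 3(b) gives an equation (3) for which $U'$ has positive measure, hence nonempty interior.

The points $jb\xi$, $j\ge h$, are dense in the torus. By compactness there is $L$ such that the sets $U'+jb\xi$, $h\le j\le L$, cover it. Thus for every $n\ge Lb$ we can find $j$ in this range with $n-jb\in X(h,b)$, so that
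$$
f(n-jb),\ f(n-jb+b),\ \dots,\ f(n-jb+hb)\in\mathbb Z.
$$

Let $P_m$ be the last nonzero coefficient in (3). For every integer $k$, the number $P_m(k-mb)f(k)$ is an integer combination of $f(k-b),\dots,f(k-mb)$. Applying this successively to $k=n-(j-h-1)b,\dots,n$, we find that
$$
Q(n)f(n)\in\mathbb Z\quad\text{for all }n\ge Lb,\qquad\text{where}\quad Q(z)=\prod_{i=0}^LP_m\bigl(z-(m+i)b\bigr).
$$
The entire function $Q(z+Lb)f(z+Lb)$ maps $\mathbb N$ into $\mathbb Z$ and has type less than $\log2$. By Pólya's theorem it is a polynomial. Since $Q\ne0$ and $f$ is entire, $f$ is a polynomial too. ∎

**References**

[B1] J.-P. Bézivin, *Sur les points où une fonction analytique prend des valeurs entières*, Ann. Inst. Fourier **40** (1990), 785–809.

[B2] J.-P. Bézivin, *Suites d'entiers et fonctions entières arithmétiques*, Ann. Fac. Sci. Toulouse Math. (6) **3** (1994), 313–334.

[BIY] W. Bergweiler, K. Ishizaki, N. Yanagihara, *Growth of meromorphic solutions of some functional equations I*, Aequationes Math. **63** (2002), 140–151.

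[Bo] J.-B. Bost, *Algebraic leaves of algebraic foliations over number fields*, Publ. Math. IHÉS **93** (2001), 161–221.

[FL] A. N. Fletcher, J. K. Langley, *Integer points of analytic functions in a half-plane*, Proc. Edinb. Math. Soc. **52** (2009), 619–630.

[G] A. O. Gelfond, *Sur les fonctions entières, qui prennent des valeurs entières dans les points $\beta^n$*, Mat. Sb. **40** (1933), 42–47.

[L] M. Laurent, *Sur quelques résultats récents de transcendance*, Astérisque **198–200** (1991), 209–230.

[M] L. Mirsky, *Note on an asymptotic formula connected with $r$-free integers*, Quart. J. Math. Oxford **18** (1947), 178–182.

[Pi] C. Pisot, *Sur les fonctions arithmétiques analytiques à croissance exponentielle*, C. R. Acad. Sci. Paris **222** (1946), 988–990.

[Po] G. Pólya, *Über ganzwertige ganze Funktionen*, Rend. Circ. Mat. Palermo **40** (1915), 1–16.

[PZ] A. Perelli, U. Zannier, *On recurrent mod $p$ sequences*, J. Reine Angew. Math. **348** (1984), 135–146.

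[Ra] J.-P. Ramis, *About the growth of entire functions solutions of linear algebraic $q$-difference equations*, Ann. Fac. Sci. Toulouse Math. (6) **1** (1992), 53–94.

[Ro] R. M. Robinson, *Integer-valued entire functions*, Trans. Amer. Math. Soc. **153** (1971), 451–468.

[Wa] M. Waldschmidt, *Pólya's theorem by Schneider's method*, Acta Math. Acad. Sci. Hungar. **31** (1978), 21–25.

[We] M. Welter, *Interpolation of entire functions on regular sparse sets and $q$-Taylor series*, J. Théor. Nombres Bordeaux **17** (2005), 397–404.
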